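\documentclass{article}
\usepackage{amsmath,amssymb}
\newtheorem{Th}{Theorem}[section]
\newtheorem{Lemma}[Th]{Lemma}
\newtheorem{Prop}[Th]{Proposition}
\newtheorem{Def}[Th]{Definition}
\newtheorem{Fact}[Th]{Fact}
\newenvironment{pf}{\par\noindent{\em Proof.}}{\hfill$\Box$\par\medskip}
\newcommand{\wand}{\mathbin{-\!\!*}}
\newcommand{\emp}{\mathrm{emp}}
\newcommand{\Up}{\mathrm{Up}}
\newcommand{\Lo}{\mathrm{Lo}}
\newcommand{\Heap}{\mathbf{H}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\eps}{\varepsilon}

\title{Cyclic Proofs for Bunched Logic Cannot Be Replaced\\ by Finitely Many Induction Rules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Cyclic proofs are a standard way to reason about inductive predicates in separation logic. This paper shows that in its underlying logic BI they prove more than induction does. We give a propositional entailment that has a cut-free cyclic proof but no proof by explicit induction, even with classical logic and arbitrary auxiliary inductive and coinductive predicates. We also show that further rules do not close the gap. No finite set of axiom and rule schemata that is sound for separation algebras derives all the entailments that have cut-free cyclic proofs.
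\end{abstract}

\section{Introduction}

Verification with separation logic depends on proving entailments between inductive predicates. Cyclic proofs suit this task, because they do not require an induction hypothesis to be chosen in advance. Brotherston \cite{B07} formulated both cyclic proofs and explicit induction for the logic BI of bunched implications \cite{OP99}, on which separation logic is built. Cyclic provers for symbolic heaps followed \cite{BDP11}.

Tatsuta, Nakazawa and Kimura \cite{TNK18} gave a cyclic system that is complete for a class of symbolic heaps. Their proof search invents auxiliary inductive predicates, the strong wands. This raises a basic question about the method. Once a prover may invent predicates, does it still need cycles, or can induction prove the same entailments?

Brotherston and Simpson \cite{BS11} conjectured that the two methods are equivalent in first-order logic. Berardi and Tatsuta \cite{BT19} refuted this with the 2-Hydra statement. Their counterexample depends on fixing the available definitions: they also show that induction proves it from an inductively defined order and the axiom that zero is not a successor. So it does not answer the question above, which to our knowledge has been open for BI.

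We answer the question, and we do so for every finite list of schematic induction principles. We construct propositional entailments $J_1,J_2,\ldots$, each with three strictly positive inductive definitions, and prove the following.
\begin{itemize}
\item Every $J_r$ has a cut-free cyclic proof in intuitionistic BI (Proposition \ref{cyc}).
\item $J_1$ has no proof by explicit induction, even in first-order Boolean BI with cut and with all nested least and greatest fixed points as induction hypotheses (Theorem \ref{one}).
\item Add any axiom and rule schemata that are sound for separation algebras and contain at most $m$ multiplicative connectives each. Then $J_r$ is still unprovable for $r>12m$ (Theorem \ref{main}).
\end{itemize}
The schemata may contain fixed points and metavariables for positive contexts. Hence the usual induction rule is only one of the rules covered. The result does not follow from a comparison of complexities, since both kinds of provability are recursively enumerable.

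The proof rests on four ideas.
(1) $J_r$ describes a walk on a finite line. One inductive predicate measures the distance to the left end and another the distance to the right end. Associativity of $*$ supplies a witness that says which distance is larger, and the cyclic proof descends on the larger one.
(2) We refute $J_r$ in a model where fixed points have their standard meaning, so that induction is sound, but associativity fails at the centre of the line.
(3) We give $r$ ways to repair this failure. Progress measures for parity games show that a schema depends on only a few extremal worlds, so it cannot notice all the repairs.
(4) On a double cover of the model the centre is an ordinary point of a word. A pumping argument then shows that the centre need not be extremal.

In other settings cyclic proofs can be translated into finite ones. This holds in the presence of arithmetic \cite{S17,BT17} and with variables for ordinals \cite{SD03}; see \cite{GO26} for an abstract treatment. For the modal $\mu$-calculus it follows from the completeness of Kozen's axioms \cite{W00}. For separation logic, the complete cyclic system of \cite{TNK18} was followed by a more general one \cite{EP22}. Cut elimination fails for the standard cyclic systems of separation logic and BI \cite{KNTU20,SNK21}.

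The descent on the larger of two ranks comes from 2-Hydra \cite{BT19}. The use of almost-models against finite axiomatizations goes back to Monk \cite{M64}. Our hub vertices and step-by-step colouring are modelled on flexible atoms and representations of relation algebras \cite{HH02}. Bounded morphisms were applied to Boolean BI in \cite{BV14}.

Section 2 defines the logic and Section 3 the proof systems. Section 4 gives $J_r$ and its cyclic proof. Section 5 constructs the countermodels and their repairs. Section 6 represents the repairs by heaps. Section 7 proves a stability lemma for schemata. Section 8 shows that some repair is invisible. Section 9 proves the theorems, and Section 10 concludes.

\section{Bunched Logic with Inductive Definitions}

This section fixes the formulas and their models.

\subsection{Language}

Let $p$ range over atoms and $X$ over variables. Formulas are
\[
A ::= p \mid X \mid \top \mid \bot \mid \emp \mid A\land A \mid A\lor A \mid A\to A \mid A*A \mid A\wand A \mid \mu X.A \mid \nu X.A .
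\]
A bound variable must occur positively, that is, to the left of an even number of $\to$ and $\wand$. An {\em entailment} is $A\vdash B$ with $A,B$ closed.

An {\em inductive definition} is a finite list $P_j:=A_j(P_1,\ldots,P_k)$ in which the symbols $P_1,\ldots,P_k$ occur positively. These symbols denote the least simultaneous solution. By Beki\'c's principle each is equivalent to a formula with nested $\mu$, and we treat it as such in semantic arguments.

\subsection{Semantics}

A {\em frame} is a set $W$ of worlds with an element $e$ and a map $\circ:W\times W\to\mathcal P(W)$ such that $x\circ y=y\circ x$ and $x\circ e=\{x\}$. For $U,V\subseteq W$ put
\[
U*V=\bigcup_{x\in U,\,y\in V}x\circ y,\qquad
U\wand V=\{x \mid \{x\}*U\subseteq V\}.
\]
We do not require $*$ to be associative. The associative frames are the relational frames of Boolean BI. They include all partial commutative monoids, and so all separation algebras \cite{COY07}.

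A {\em model} is a frame with a set of worlds for each atom. The additive connectives are interpreted classically, $\emp$ by $\{e\}$, and $\mu,\nu$ by least and greatest fixed points in $\mathcal P(W)$. The entailment $A\vdash B$ is {\em true} if the value of $A$ is included in that of $B$.

One separation algebra will suffice for our purpose.

\begin{Def}\rm
A {\em heap} is a set of addresses $h\subseteq\N$ that is either finite, or has density $2/3$ both among the even numbers and among the odd numbers. $\Heap$ is the partial commutative monoid of heaps under disjoint union.
\end{Def}

The density condition ensures that any two infinite heaps overlap, and that each contains and omits infinitely many addresses of either parity. $\Heap$ is cancellative, has an indivisible unit, and satisfies disjointness and cross-split \cite{DHA09}.

\begin{Def}\rm
A {\em covering} (surjective bounded morphism) is a surjection $\kappa:W'\to W$ between frames such that $\kappa^{-1}(e)=\{e'\}$ and:
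\begin{enumerate}
\item[(C1)] $z'\in x'\circ y'$ implies $\kappa z'\in\kappa x'\circ\kappa y'$;
\item[(C2)] $\kappa z'\in x\circ y$ implies $z'\in x'\circ y'$ for some preimages $x',y'$ of $x,y$;
\item[(C3)] $z\in\kappa x'\circ y$ implies $z'\in x'\circ y'$ for some preimages $y',z'$ of $y,z$.
\end{enumerate}
\end{Def}

\begin{Lemma}\label{cover}
Let $\kappa:W'\to W$ be a covering. Consider a closed formula that may contain symbols for monotone operations, atoms being the nullary case. Suppose each symbol has interpretations $f$ in $W$ and $f'$ in $W'$ with
$\kappa^{-1}f(U_1,\ldots,U_k)=f'(\kappa^{-1}U_1,\ldots,\kappa^{-1}U_k)$.
Then the value of the formula in $W'$ is the preimage of its value in $W$.
\end{Lemma}

\begin{pf}
The map $\kappa^{-1}$ preserves $\emp$, complements, and arbitrary unions and intersections. It preserves $*$ by (C1) and (C2), and $\wand$ by (C1) and (C3). Now use induction on the formula, computing fixed points by transfinite iteration.
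\end{pf}

\section{Proof Systems}

This section defines the two notions of proof that we compare.

\subsection{Cyclic Proofs}

A {\em bunch} is built from formulas by semicolons, read as $\land$, and commas, read as $*$. Both are associative and commutative. We write $\Gamma(\Delta)$ to display a subbunch. We need only the following rules of the cyclic system for BI \cite{B07}. In the last two, $P:=A$ is an inductive definition.
\begin{gather*}
\frac{}{A\vdash A}\qquad
\frac{}{\Gamma(\bot)\vdash C}\qquad
\frac{\Gamma(\Delta)\vdash C}{\Gamma(\Delta;\Delta')\vdash C}\qquad
\frac{\Gamma(\Delta;\Delta)\vdash C}{\Gamma(\Delta)\vdash C}\\[4pt]
\frac{\Gamma(A;B)\vdash C}{\Gamma(A\land B)\vdash C}\quad
\frac{\Gamma\vdash A\quad\Gamma\vdash B}{\Gamma\vdash A\land B}\quad
\frac{\Gamma(A)\vdash C\quad\Gamma(B)\vdash C}{\Gamma(A\lor B)\vdash C}\quad
\frac{\Gamma\vdash A_j}{\Gamma\vdash A_1\lor A_2}\\[4pt]
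\frac{\Delta\vdash A\quad\Gamma(B)\vdash C}{\Gamma(\Delta;A\to B)\vdash C}\quad
\frac{\Gamma;A\vdash B}{\Gamma\vdash A\to B}\quad
\frac{\Delta\vdash A\quad\Gamma(B)\vdash C}{\Gamma(\Delta,A\wand B)\vdash C}\quad
\frac{\Gamma,A\vdash B}{\Gamma\vdash A\wand B}\\[4pt]
\frac{\Gamma(A)\vdash C}{\Gamma(P)\vdash C}\ (\text{Unfold L})\qquad
\frac{\Gamma\vdash A}{\Gamma\vdash P}\ (\text{Unfold R})
\end{gather*}

A {\em trace} follows an occurrence of an inductive symbol upwards through the antecedents. When (Unfold L) is applied to that occurrence, the trace continues with an occurrence in the body, and it {\em progresses}. A {\em cyclic proof} is a finite derivation in which each open leaf (bud) is linked to an identical inner sequent (companion). Every infinite path must have a tail with a trace that progresses infinitely often.

Our definitions contain disjunctions inside their bodies. In a format based on productions, each is named by an inductive symbol with two productions. The rules for $\lor$ then become unfolding rules, and nothing else changes.

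\subsection{Finite Derivations}

An {\em inference} consists of finitely many entailments as premises and one as conclusion. It is {\em basic} if it preserves truth in every model, associative or not.

A {\em schema} is an inference whose formulas contain, in place of atoms, metavariables $F(A_1,\ldots,A_k)$ of any arity $k\ge0$. Their argument places count as positive. An {\em instance} is obtained by substituting for each $F$ a formula that is positive in $k$ designated variables and has no other free variables. The {\em degree} of a schema is its number of occurrences of $*$ and $\wand$.

A schema is {\em sound} in a frame $W$ if it preserves truth under every interpretation of its metavariables by monotone operations on $\mathcal P(W)$. For example,
\[
\frac{F(A)\vdash A}{\mu X.F(X)\vdash A}\ (\text{Ind})\qquad\qquad
\frac{}{A*(B*C)\vdash(A*B)*C}\ (\text{Assoc})
\]
have degrees $0$ and $4$, and both are sound in $\Heap$.

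\begin{Def}\rm
An entailment is {\em derivable from} a set $\mathcal R$ of schemata if it has a finite derivation by instances of $\mathcal R$ and basic inferences.
\end{Def}

By {\em explicit induction} we mean finite proofs in the full sequent calculus of BI with cut, double negation elimination, unfolding of fixed points, (Ind), and its dual for $\nu$. We also allow, for every inductive definition, the rule that infers $P_j\vdash B_j$ from all the entailments $A_l(B_1,\ldots,B_k)\vdash B_l$.

Read bunches as formulas with a fixed bracketing. Then every step of such a proof is basic, except the rebracketing of commas. That step follows from (Assoc) by basic inferences. Hence whatever has a proof by explicit induction is derivable from $\{(\text{Assoc})\}$.

A first-order language does not add propositional theorems. Erasing all terms and quantifiers, and replacing equations by $\top$, turns a first-order proof into a propositional one.

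\section{Cyclic Proof of $J_r$}

This section defines the entailments and proves them cyclically.

Fix $r\ge1$ and atoms $a,b,o,q,g_a,g_b,p_0,\ldots,p_r$. We write $[c,p]A$ for $c\wand(p\to A)$. For $1\le k\le r$ define
\begin{align*}
\Up_r(A)&=A, & \Up_{k-1}(A)&=[b,p_k]\Up_k(A),\\
\Lo_r(A)&=A, & \Lo_{k-1}(A)&=b\wand(\Lo_k(A)\lor[a,p_k]\bot),
\end{align*}
and let $\Up(A)=[a,p_0]\Up_0(A)$. These formulas follow the two rails of a ladder. The upper rail starts after one $a$-step, both rails consist of $b$-steps, and the rungs are $a$-steps. Put
\begin{align*}
D_P&=q\lor[a,p_r](g_a\land[a,o]Q),\\
D_Q&=q\to[a,p_r](g_b\land[b,o]P),\\
E&=(g_a\land[a,o]R)\lor(g_b\land[b,o]R).
\end{align*}

\begin{Def}\rm
$J_r$ is the entailment $P\land Q\vdash R$, where
\[
P:=\Up([a,o]P)\land\Lo_0(D_P),\quad
Q:=\Up([b,o]Q)\land\Lo_0(D_Q),\quad
R:=\Up(E).
\]
\end{Def}

\begin{Prop}\label{cyc}
$J_r$ has a cut-free cyclic proof.
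\end{Prop}

\begin{pf}
We read rules upwards. Suppose $[c,p]A$ is a semicolon component of $\Delta$. By weakening and the left rules for $\wand$ and $\to$, a subbunch $(\Delta,c);p$ can be replaced by $A$. Call this step (Box). By contraction we may also keep the subbunch.

The companion is $P;Q\vdash R$. For $0\le k\le r$ let $K_k$ be
\[
\big((\Lo_k(D_P);\Lo_k(D_Q)),a\big);\ p_k;\ \Up_k([a,o]P);\ \Up_k([b,o]Q)\ \vdash\ \Up_k(E).
\]

Unfold $P,Q,R$ in the companion and decompose the two conjunctions. Apply the right rules for $\wand$ and $\to$, and then (Box) twice. After weakening we reach $K_0$.

Let $1\le k\le r$, and let $\Delta$ be the antecedent of $K_{k-1}$. The right rules give $(\Delta,b);p_k\vdash\Up_k(E)$. Two uses of (Box) produce $\Up_k([a,o]P)$ and $\Up_k([b,o]Q)$. Put $\Theta=\Lo_{k-1}(D_P);\Lo_{k-1}(D_Q)$. Weaken the remaining copy of $(\Delta,b)$ to $((\Theta,a),b)$, and rebracket it as $((\Theta,b),a)$. Contraction, weakening and the left rule for $\wand$ replace $(\Theta,b)$ by
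\[
(\Lo_k(D_P)\lor[a,p_k]\bot);\ (\Lo_k(D_Q)\lor[a,p_k]\bot).
\]
Split both disjunctions. A branch that contains $[a,p_k]\bot$ is closed by (Box) and the axiom for $\bot$. The other branch is $K_k$.

In $K_r$ split the disjunction $D_P$.

Case 1. The second disjunct. By (Box) we obtain $g_a\land[a,o]Q$. Choose the first disjunct of $E$. It remains to prove $[a,o]P;[a,o]Q\vdash[a,o]R$. The right rules and (Box) reduce this to the bud $P;Q\vdash R$. Both symbols in its antecedent descend from the $P$ of the companion.

Case 2. The disjunct $q$. The left rule for $\to$ on $D_Q$, followed by (Box), gives $g_b\land[b,o]P$. Choose the second disjunct of $E$. It remains to prove $[b,o]P;[b,o]Q\vdash[b,o]R$, which again reduces to the bud $P;Q\vdash R$. Both symbols in its antecedent descend from the $Q$ of the companion.

Consider an infinite path. At each visit to the companion, select $P$ if the next bud is that of Case 1, and $Q$ otherwise. The selected occurrences lie on one trace, which progresses after every visit.
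\end{pf}

\section{Countermodels}

This section refutes $J_r$ in a frame where associativity fails at one place, and gives $r$ repairs of that frame.

\subsection{Graph $G$}

By a {\em graph} we mean a finite directed graph with edges labelled $a$ or $b$. The frame $W(G)$ of a graph $G$ consists of the vertices of $G$ and the elements of $\N^2$, which we call {\em counts}. The unit is $(0,0)$. The product of two counts is their sum, and the product of two vertices is empty. For a vertex $x$, the set $x\circ(\alpha,\beta)$ consists of the endpoints of the paths from $x$ labelled $a^\alpha b^\beta$. We call $\alpha+\beta$ the {\em length} of the count.

Fix $r,n\ge1$. The graph $G=G(r,n)$ has the {\em rows}
\[
S_0,\ldots,S_{r-1},\quad S_r^>,\quad S_r^<,\quad T_0,\ldots,T_r,\quad T_0'.
\]
Each row $L$ has a vertex $L(s)$ for each integer {\em position} $s\in[-n,n]$. In addition there is a {\em hub} $Z_K$ for each $K\subseteq\{1,\ldots,r\}$. There are three kinds of edges.

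{\em Straight edges.} For $1\le k\le r$, and whenever the positions exist,
\begin{gather*}
S_{k-1}(s)\xrightarrow{b}S_k(s),\qquad
T_{k-1}(s)\xrightarrow{b}T_k(s),\qquad
T_0'(s)\xrightarrow{b}T_1(s),\\
S_0(s)\xrightarrow{a}T_0(s),\qquad
T_r(s)\xrightarrow{a}S_0(s-1),\qquad
T_r(s)\xrightarrow{b}S_0(s+1).
\end{gather*}
Here and below, $S_r$ stands for both $S_r^>$ and $S_r^<$.

{\em Mirror edges.} For $1\le k<r$,
\begin{align*}
&S_0(s)\xrightarrow{a}T_0'(t)\ \text{ and }\ S_k(s)\xrightarrow{a}T_k(t) &&\text{if } |s+t|\ge2,\\
&S_r^>(s)\xrightarrow{a}T_r(t) &&\text{if } s+t\ge2,\\
&S_r^<(s)\xrightarrow{a}T_r(t) &&\text{if } s+t\le-2.
\end{align*}

{\em Hub edges.} These come with both labels. Every vertex, including every hub, has edges to $Z_K$, unless it lies in $S_{k-1}$ with $k\in K$. The hub $Z_K$ has edges to every vertex, except those in $T_k$ with $k\in\{1,\ldots,r\}\setminus K$.

A pair of vertices is {\em critical of level $k$} if it lies in $S_{k-1}\times T_k$, where $1\le k\le r$.

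\begin{Lemma}\label{paths}
(1) Every pair of vertices is joined by a path with any given label word of length at least $3$. A pair that is not critical is also joined with any word of length $2$.

(2) A critical pair $(S_{k-1}(s),T_k(t))$ has no path of length $2$ through a hub, and none labelled $aa$ or $bb$. It has a $ba$-path iff $|s+t|\ge2$. It has an $ab$-path iff $|s+t|\ge2$, or $k=1$ and $s=t=0$.
\end{Lemma}

\begin{pf}
(1) Every vertex has edges to $Z_\emptyset$ and from $Z_{\{1,\ldots,r\}}$, and all edges between hubs exist. For length $2$, use $Z_{\{k\}}$ if the target is in $T_k$ with $k\ge1$, and $Z_\emptyset$ otherwise.

(2) A path through $Z_K$ would need both $k\notin K$ and $k\in K$. So the middle vertex is $S_k(s)$, with labels $ba$, or it is $T_{k-1}(t)$ or $T_0'(t)$, with labels $ab$. The path through $T_0(t)$ exists iff $k=1$ and $s=t$. The other paths are governed by the mirror edges. Finally, $s=t\ne0$ implies $|s+t|\ge2$.
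\end{pf}

We make $W(G)$ a model. The atoms $a$ and $b$ denote $\{(1,0)\}$ and $\{(0,1)\}$. The atoms $o,q,p_k$ denote $S_0,S_r^<,T_k$. The atom $g_a$ denotes $T_r\setminus\{T_r(-n)\}$, and $g_b$ denotes $T_r\setminus\{T_r(n)\}$. All other atoms denote $\emptyset$. For $c\in\{a,b\}$, a vertex satisfies $[c,p]A$ iff all its $c$-successors in $p$ satisfy $A$.

\begin{Lemma}\label{false}
$J_r$ is false in $W(G)$.
\end{Lemma}

\begin{pf}
$\Up(A)$ holds at $S_0(s)$ iff $A$ holds at $T_r(s)$. By Lemma \ref{paths} (2), a hub that is a successor of $S_{k-1}(s)$ satisfies $[a,p_k]\bot$. Hence $\Lo_0(A)$ holds at $S_0(s)$ if $A$ holds at $S_r^>(s)$ and $S_r^<(s)$.

We show by induction on $s=-n,\ldots,n$ that $P$ holds at $S_0(s)$ and $Q$ holds at $S_0(-s)$.

The first conjunct of $P$ requires $P$ at $S_0(s-1)$, if this vertex exists. $D_P$ holds at $S_r^<(s)$ by $q$. At $S_r^>(s)$ it requires, for each $t\ge2-s$, that $t>-n$ and that $Q$ holds at $S_0(t-1)$. The former is clear. Since $1-t<s$, the induction hypothesis gives the other requirements.

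The first conjunct of $Q$ requires $Q$ at $S_0(-(s-1))$, if this vertex exists. $D_Q$ holds at $S_r^>(-s)$, where $q$ fails. At $S_r^<(-s)$ it requires, for each $t\le s-2$, that $t<n$ and that $P$ holds at $S_0(t+1)$. These follow in the same way.

Now interpret $R$ by the complement of $S_0$. Then $E$ fails everywhere in $T_r$, since a vertex in $g_c$ has a $c$-successor in $S_0$. So this complement is a prefixed point of the definition of $R$. Hence $R$ fails everywhere in $S_0$.
\end{pf}

\subsection{Repairs}

For $1\le i\le r$, the graph $G^i$ is obtained from $G$ by adding
\begin{itemize}
\item the edges $S_k(0)\xrightarrow{a}T_k(0)$ for $1\le k<i$, and
\item edges of both labels from every vertex of $S_{i-1}$ to $Z_{\{i\}}$.
\end{itemize}
The first edges move the failure along the ladder to level $i$, and the second remove it there.

\begin{Lemma}\label{repair}
In $G^i$, every critical pair of level $i$ is joined through $Z_{\{i\}}$ with any two labels. Suppose a critical pair $(S_{k-1}(s),T_k(t))$ with $k\ne i$ has a path of length $2$. Then the label words of its paths of length $2$ are exactly $ab$ and $ba$. The middle vertex is $S_k(s)$ for $ba$. It is $T_{k-1}(t)$ for $ab$, or possibly $T_0'(t)$ if $k=1$.
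\end{Lemma}

\begin{pf}
Argue as in Lemma \ref{paths}. For $k<i$, each of the two words occurs iff $|s+t|\ge2$ or $s=t=0$. For $k>i$, each occurs iff $|s+t|\ge2$.
\end{pf}

\section{Soundness in Repaired Frames}

This section shows that a schema sound in $\Heap$ is sound in every $W(G^i)$.

Label even addresses by $a$ and odd addresses by $b$. For an infinite heap $h$ and $\xi\notin h$, draw an edge $h\to h\cup\{\xi\}$ with the label of $\xi$. A {\em cube} consists of all heaps that agree with a given infinite heap outside a finite set of addresses, its {\em directions}. It is divided into {\em layers} by the number of directions that a heap contains. A {\em colouring} of a set of infinite heaps is a map to $G^i$ that preserves labelled edges.

\begin{Lemma}\label{extend}
Let $\kappa$ colour a cube $C$, let $h\in C$, and let $\xi$ be an address with label $c$ that is not a direction of $C$. Write $z'$ for $z$ with the membership of $\xi$ reversed, and put $C'=\{z'\mid z\in C\}$. Suppose that $\xi\notin h$ and $\kappa(h)\xrightarrow{c}y$, or that $\xi\in h$ and $y\xrightarrow{c}\kappa(h)$. Then $\kappa$ extends to a colouring of $C\cup C'$ with $\kappa(h')=y$.
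\end{Lemma}

\begin{pf}
Call a partial colouring {\em closed} if no uncoloured heap has a predecessor and a successor whose colours form a critical pair. A closed colouring extends to the whole cube. Indeed, give each uncoloured heap the colour $Z_K$, where $K$ is the set of $k\ge1$ such that it has a successor coloured in $T_k$. So it suffices to find a closed extension with $\kappa(h')=y$.

Case 1. $\xi\notin h$. Colour $h'$ by $y$, and go down through the layers of $C'$ below that of $h'$. Call $z'$ {\em forced} if it has a coloured successor $w'$ such that $(\kappa(z),\kappa(w'))$ is critical. We colour exactly the forced heaps. We maintain the following invariant: if a layer of $C'$ has a colour in some $T_k$ with $k\ge1$, then this is its only colour.

Suppose the last layer has the colour $T_k(t)$. If $k=i$, colour all forced heaps by $Z_{\{i\}}$. Otherwise apply Lemma \ref{repair} to the path $z\to w\to w'$, for each coloured successor $w'$ of a forced $z'$. It shows that all these edges $z'\to w'$ have the label different from $c$. It also gives a colour for $z'$ that fits $z\to z'\to w'$, and hence fits all these successors. If $c=b$, this colour lies in $S_k$. If $c=a$, it is $T_{k-1}(t)$, or possibly $T_0'(t)$ when $k=1$. The invariant is preserved.

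An uncoloured $z'$ is not forced. So closedness could fail only through a critical pair of colours inside $C'$, two layers apart. But in $C'$ a colour from an $S$-row occurs only in the layer of $h'$ or the next one below, and no layer above $h'$ is coloured. Hence the colouring is closed.

Case 2. $\xi\in h$. Go up through the layers instead. Now $z'$ is forced if it has a coloured predecessor $w'$ such that $(\kappa(w'),\kappa(z))$ is critical. The invariant is that a layer with a colour $S_{k-1}(s)$, $1\le k\le r$, has no other colour. Apply Lemma \ref{repair} to $w'\to w\to z$. The forced heaps of the next layer receive $Z_{\{i\}}$ if $k=i$. Otherwise they receive $S_k(s)$ if $c=a$, and colours in $T_{k-1}$ or $T_0'$ if $c=b$. In $C'$ a colour from a $T$-row occurs only in the layer of $h'$ or the next one above, and no layer below $h'$ is coloured. Hence the colouring is closed.
\end{pf}

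\begin{Prop}\label{sound}
A schema that is sound in $\Heap$ is sound in $W(G^i)$.
\end{Prop}

\begin{pf}
We construct a covering $\kappa:\Heap\to W(G^i)$. A finite heap is sent to its numbers of even and odd addresses. We colour the infinite heaps so that the following hold.
\begin{enumerate}
\item[(i)] Every edge into or out of $\kappa(h)$ is the image of an edge into or out of $h$.
\item[(ii)] For each finite heap $d$ and vertices $x,y$ with $y\in x\circ\kappa(d)$, some infinite $h$ disjoint from $d$ has $\kappa(h)=x$ and $\kappa(h\cup d)=y$.
\end{enumerate}

The infinite heaps form infinitely many classes modulo finite difference. Each class is countable, and no edge joins two classes. Assign a separate class to each of the countably many demands in (ii). In that class, colour one heap disjoint from $d$ by $x$. Then use Lemma \ref{extend} to add the addresses of $d$ along a path from $x$ to $y$. In every other class, colour one heap arbitrarily.

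Now enlarge the coloured cube of each class step by step. One kind of step meets a demand in (i), using a new direction of the required label and membership. The other kind adds the least address that is not yet a direction. This is possible because every vertex has incoming and outgoing edges of both labels. A fair enumeration colours the whole class and meets all demands.

The map is surjective by (ii) with $d=\emptyset$. (C1) holds because edges are preserved and two infinite heaps never compose. (C2) and (C3) are clear when only counts are involved. For a given infinite heap they follow by lifting paths with (i). The remaining case of (C3) is (ii).

Given a monotone operation $f$ on $\mathcal P(W(G^i))$, put $f'(U_1,\ldots,U_k)=\kappa^{-1}f(\kappa U_1,\ldots,\kappa U_k)$. This operation is monotone, and the pair $f,f'$ satisfies the hypothesis of Lemma \ref{cover}. So an interpretation that violates the schema in $W(G^i)$ gives one that violates it in $\Heap$.
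\end{pf}

\section{Stability of Schemata}

This section shows that a schema of small degree does not notice certain enlargements of the product. We use two standard facts about parity games.

A {\em monotone term} over $W$ is a closed term built from variables, $\mu$, $\nu$, and monotone operations on $\mathcal P(W)$. Its evaluation game has positions $(\tau,w)$, where $\tau$ is a subterm occurrence and $w\in W$. At $(f(\tau_1,\ldots,\tau_k),w)$, Eve chooses sets with $w\in f(U_1,\ldots,U_k)$. This choice is a position of Adam, who moves to some $(\tau_j,w')$ with $w'\in U_j$. From a fixed point or its variable, the play moves to the body. A player who cannot move loses. Eve wins an infinite play iff the outermost variable visited infinitely often is bound by $\nu$.

\begin{Fact}[\cite{AN01,BKMP19}]\label{game}
This is a parity game with finitely many priorities. For a monotone term $\tau$, Eve wins from $(\tau,w)$ iff $w$ belongs to the value of $\tau$.
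\end{Fact}

\begin{Fact}[Progress measures \cite{EJ91,W02}]\label{measure}
Consider a parity game with finitely many priorities, on an arena of any size. There is a map $\sigma$ from Eve's winning region to a linear order, with an initial segment $I_v$ of that order for each $v$ in the region, such that:
\begin{enumerate}
\item[(a)] $\sigma(v')$ is defined and lies in $I_v$ for some successor $v'$ if $v$ is Eve's, and for all successors $v'$ if $v$ is Adam's;
\item[(b)] every infinite sequence of positions with $\sigma(v_{j+1})\in I_{v_j}$ for all $j$ satisfies Eve's parity condition, whether or not it is a play.
\end{enumerate}
\end{Fact}

Here $\sigma(v)$ is the usual tuple of ordinals, ordered lexicographically. The segment $I_v$ consists of the tuples that do not exceed $\sigma(v)$ up to the priority of $v$. The comparison is strict when that priority favours Adam.

By the {\em sides} of a schema we mean the antecedents and succedents of its entailments.

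\begin{Lemma}[Stability]\label{stable}
Fix a frame $(W,\circ,e)$, a schema of degree at most $m$, and monotone interpretations of its metavariables. Each finite $L\subseteq W$ has a subset $L^\circ$ of size at most $12m$ such that the following holds.

Let $(W,\circ',e)$ be a frame with $x\circ y\subseteq x\circ'y$ for all $x,y$. Suppose each new triple $z\in(x\circ'y)\setminus(x\circ y)$ satisfies, possibly after exchanging $x$ and $y$:
\begin{equation}\label{dom}
\text{there is a finite $L\ni x$ such that $z\in x'\circ y$ for all $x'\in L^\circ$.}
\end{equation}
Then every side has the same value for $\circ'$ as for $\circ$, when the interpretations of the metavariables are kept fixed.
\end{Lemma}

\begin{pf}
Regard $A\to B$ and $A\wand B$ as monotone operations of $B$ and the complement of $A$. By pushing complements inwards and dualizing operations, write each side and its complement as monotone terms. Together these terms have at most $2m$ occurrences of operations that depend on the product. For such an operation $f$, let $f'$ be its version for $\circ'$.

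Apply Fact \ref{measure} to the game of each term for $\circ$. For a subterm $\tau$ and an initial segment $I$, put
\[
U_\tau(I)=\{w\mid\sigma(\tau,w)\text{ is defined and lies in }I\}.
\]
As $I$ varies, each of the occurrences $f(\tau_1,\tau_2)$ above gives three chains of sets:
\[
U_{\tau_1}(I),\qquad U_{\tau_2}(I),\qquad f(U_{\tau_1}(I),U_{\tau_2}(I)).
\]
There are at most $6m$ chains. Let $L$ be finite and nonempty. For each chain, put into $L^\circ$ an element of $L$ that belongs to every member meeting $L$, and one that belongs only to members including $L$. Then $|L^\circ|\le12m$. Moreover, let $U$ be a member of a chain or the complement of one. If $U$ meets $L$, then it meets $L^\circ$.

Claim. $f'(U_{\tau_1}(I),U_{\tau_2}(I))=f(U_{\tau_1}(I),U_{\tau_2}(I))$ for every $I$.

Up to complements, the three sets are $U,V,U*V$ or $U,V,U\wand V$. Consider a new triple $z\in x\circ'y$ with $L$ as in (\ref{dom}).

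Suppose the triple puts $z$ into the new $U*V$, say with $x\in U$ and $y\in V$. Some $x'\in L^\circ$ lies in $U$, and $z\in x'\circ y$. So $z$ was already in $U*V$.

Suppose the triple removes a world from $U\wand V$. Then $z\notin V$, one of $x,y$ lies in $U$, and the other lies in the old $U\wand V$. In either case we can replace $x$ by some $x'\in L^\circ$ from the same set. Then $z\in x'\circ y\subseteq V$, a contradiction. The claim is proved.

We now give Eve a strategy for $\circ'$ on her old winning region. At $v=(f(\tau_1,\ldots,\tau_k),w)$, let $v'$ be the old move given by (a). By (a) at $v'$, its sets are included in the sets $U_{\tau_j}(I_{v'})$. Eve plays these larger sets. The move is legal by monotonicity, and by the claim if $f$ depends on the product. Every answer $v''$ of Adam satisfies $\sigma(v'')\in I_{v'}$. So Eve is never stuck.

In an infinite play, replace each of her moves by the corresponding $v'$. The resulting sequence satisfies (b) and visits the same variables. Hence Eve wins.

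By Fact \ref{game}, no term loses a world in passing to $\circ'$. This applies to each side and to its complement, so the values are equal.
\end{pf}

\section{Invisibility of Repairs}

This section shows that each instance of a small schema misses one of the repairs. Lemma \ref{stable} cannot be applied to $G$ directly, because the centre of a row $L$ may belong to $L^\circ$. We therefore pass to a double cover.

\subsection{Double Cover}

The graph $\tilde G$ has the hubs of $G$ and two copies $x^+,x^-$ of every other vertex. For each sign $\eps$, a straight edge $x\to y$ gives $x^\eps\to y^\eps$, and a mirror edge gives $x^\eps\to y^{-\eps}$. Hub edges are copied in all ways. Lemma \ref{paths} (1) holds in $\tilde G$ with the same proof.

The vertex $L(s)^\eps$ has the {\em coordinate} $\eps s$. Suppose a mirror edge joins positions $s$ and $t$, and its copy goes from sign $\eps$ and coordinate $u$ to coordinate $u'$. Then $s+t=\eps(u-u')$. Hence all edges of $\tilde G$ are definable from the order on coordinates, without the reflection $s\mapsto-s$.

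For $1\le i\le r$ and $u\in[-n,n]$, the graph $\tilde G^{i,u}$ is obtained by adding
\begin{itemize}
\item for $1\le k<i$ and both signs $\eps$, an $a$-edge from $S_k^\eps$ to $T_k^{-\eps}$ between the vertices with coordinate $u$, and
\item edges of both labels from every vertex of $S_{i-1}^+\cup S_{i-1}^-$ to $Z_{\{i\}}$.
\end{itemize}

Forgetting signs maps $\tilde G$ onto $G$ and $\tilde G^{i,0}$ onto $G^i$. Edges lift in both directions, so we obtain coverings $W(\tilde G)\to W(G)$ and $W(\tilde G^{i,0})\to W(G^i)$. In $W(\tilde G)$ the atoms denote the preimages of their values in $W(G)$.

Let $\mathfrak A(n,u)$ be the disjoint union of two structures. The first is the linear order $[-n,n]$ with the point $u$ marked. The second does not depend on $n$ or $u$. It consists of $\N^2$ with its addition relation and the hubs, with names for the hubs and for the counts of length at most $2$.

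A set of worlds is coded by a subset of the second structure and one subset of the line for each signed row. Counts of length at least $3$ join all pairs of vertices, and shorter counts act by at most two definable edges. So the atoms, and the operations $*$ and $\wand$ of $W(\tilde G)$ and $W(\tilde G^{i,u})$, are definable in $\mathfrak A(n,u)$ in monadic second-order logic (MSO). Fixed points of definable monotone operations are MSO-definable too. All these definitions are independent of $n$ and $u$.

\begin{Lemma}\label{pump}
For any finite set of MSO sentences there is $\ell\ge2$ such that $\mathfrak A(n,0)$ and $\mathfrak A(n,j\ell)$ agree on them whenever $0\le j\ell\le n-\ell$.
\end{Lemma}

\begin{pf}
Fix a bound on the quantifier rank. MSO-equivalence up to this rank has finitely many classes. It is preserved by disjoint unions and by concatenation of linear orders \cite{Sh75}. So there is $\ell\ge2$ such that finite orders of lengths $k$ and $k+\ell$ are equivalent for all $k\ge\ell$. The parts of the line on the two sides of the mark have lengths $n+j\ell$ and $n-j\ell$. Both are equivalent to the order of length $n$.
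\end{pf}

\subsection{Choice of Repair}

\begin{Prop}\label{invisible}
Let $r>12m$, and fix an instance of a schema of degree at most $m$. For all sufficiently large $n$ there is $i$ with the following property. Interpret each metavariable by the operation that its substituted formula defines in $W(G)$. Under this interpretation, each side of the schema has the same value in $W(G^i)$ as in $W(G)$.
\end{Prop}

\begin{pf}
On the double cover, interpret each metavariable by the operation that its substituted formula defines in $W(\tilde G)$. Call $(i,u)$ {\em good} if, under this interpretation, each side has the same value in $W(\tilde G^{i,u})$ as in $W(\tilde G)$. By Lemma \ref{cover}, the operations on the two levels commute with taking preimages. By the same lemma for the two coverings, it suffices to find $i$ such that $(i,0)$ is good.

For each $i$, goodness of $(i,u)$ is expressed by an MSO sentence about $\mathfrak A(n,u)$. Take $\ell$ from Lemma \ref{pump} for these $r$ sentences, and let $n\ge(72mr+1)\ell$.

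We list the new triples $z\in x\circ'y$ of $W(\tilde G^{i,u})$, where $x$ is a vertex and $y$ is a count. By Lemma \ref{paths} (1), either $y$ has length $1$, or it has length $2$ and $(x,z)$ is critical. In the latter case the path is labelled $aa$, $ab$ or $bb$. Its second edge is not new, since $x$ has no $a$-successor in an $S$-row. So its first edge is new. This leaves two types of triples.
\begin{enumerate}
\item[(I)] $x$ lies in a copy of $S_{i-1}$. Either $y$ has length $1$ and $z=Z_{\{i\}}$, or $y$ has length $2$ and $z$ lies in a copy of $T_i$. Then $z\in x'\circ y$ holds in $W(\tilde G)$ for every vertex $x'$ outside the copies of $S_{i-1}$.
\item[(II)] $x\in S_k^\eps$ with $1\le k<i$, and both $x$ and $z$ have coordinate $u$. Either $y=(1,0)$ and $z\in T_k^{-\eps}$, or $y=(1,1)$ and $z\in T_{k+1}^{-\eps}$. Then, by a mirror edge, $z\in x'\circ y$ holds in $W(\tilde G)$ for every $x'\in S_k^\eps$ whose coordinate differs from $u$ by at least $2$.
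\end{enumerate}

Apply Lemma \ref{stable} to $W(\tilde G)$. Let $V$ be the set of all vertices. Since $|V^\circ|\le12m<r$, we can choose $i$ such that $V^\circ$ avoids both copies of $S_{i-1}$. Then every triple of type (I) satisfies (\ref{dom}) with $L=V$.

A triple of type (II) satisfies (\ref{dom}) with $L=S_k^\eps$, unless $u$ is within distance $1$ of the coordinate of an element of $L^\circ$. There are fewer than $2r$ such signed rows. Hence $(i,u)$ is good for all but at most $2r\cdot12m\cdot3=72mr$ values of $u$.

Therefore $(i,j\ell)$ is good for some $0\le j\le72mr$. By Lemma \ref{pump}, $(i,0)$ is good.
\end{pf}

\section{Unprovability of $J_r$}

This section proves the two theorems.

\begin{Th}[Cyclic proofs exceed induction]\label{one}
$J_1$ has a cut-free cyclic proof. It has no proof by explicit induction, whatever auxiliary definitions and fixed-point formulas are used.
\end{Th}

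\begin{pf}
The first assertion is Proposition \ref{cyc}. Suppose $J_1$ is derivable from $\{(\text{Assoc})\}$. Let $\Sigma$ be the finite set of formulas substituted into (Assoc) in the derivation. For $A\in\Sigma$, an MSO sentence about $\mathfrak A(n,u)$ says that $S_0(u)^+$ satisfies $A$ in $W(\tilde G)$. By Lemmas \ref{pump} and \ref{cover}, there are $n$ and $\ell\ge2$ such that $S_0(0)$ and $S_0(\ell)$ satisfy the same members of $\Sigma$ in $W(G)$, where $G=G(1,n)$.

By Lemma \ref{paths}, membership of $z$ in a product of three worlds does not depend on their order and bracketing, with one exception. In the exception, the worlds are $S_0(0)$, $(1,0)$ and $(0,1)$, and $z=T_1(0)$. There we may replace $S_0(0)$ by $S_0(\ell)$, which reaches $T_1(0)$ by both $ab$ and $ba$.

Hence all instances of (Assoc) in the derivation are true in $W(G)$. Basic inferences preserve truth, so $J_1$ is true there. This contradicts Lemma \ref{false}.
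\end{pf}

\begin{Th}[No finite set of rules suffices]\label{main}
Let $\mathcal R$ be a set of schemata that are sound in $\Heap$ and have degree at most $m$. If $r>12m$, then $J_r$ has a cut-free cyclic proof but is not derivable from $\mathcal R$. In particular, no finite set of schemata sound for separation algebras derives all entailments with cut-free cyclic proofs.
\end{Th}

\begin{pf}
Suppose $J_r$ has a derivation from $\mathcal R$. It uses finitely many instances. Choose $n$ large enough for Proposition \ref{invisible} to apply to all of them, and let $G=G(r,n)$.

Consider one of these instances, and suppose its premises are true in $W(G)$. Take $i$ and the interpretation from Proposition \ref{invisible}. Under this interpretation the premises of the schema are true in $W(G^i)$. By Proposition \ref{sound}, so is its conclusion. By Proposition \ref{invisible} again, the conclusion of the instance is true in $W(G)$.

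Basic inferences also preserve truth in $W(G)$. Hence $J_r$ is true there, which contradicts Lemma \ref{false}. The cyclic proof is given by Proposition \ref{cyc}.
\end{pf}

\section{Conclusion}

In BI with inductive definitions, cyclic proofs establish entailments that induction cannot establish with any auxiliary predicates. The same holds for every finite extension by schemata that are sound for separation algebras. One companion, two buds and no cut are enough for the separation.

The theorems have definite limits. The entailments $J_r$ use the magic wand and additive conjunction, so they are not entailments of symbolic heaps. The algebra $\Heap$ contains infinite heaps, so principles that are valid only for finite heaps are not covered. Nor are extensions by arithmetic or ordinals, or rules with predicate eigenvariables.

Two questions remain. The first is whether Theorem \ref{main} extends to propositional schemata that are sound only for finite heaps. The second is whether cyclic proofs that trace $k+1$ occurrences at a time prove more than those that trace $k$, for every $k$.

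\end{document}
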